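# Exact front law and chirped oscillatory tail in a nonlocal sonic vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** An unstretched chain of masses and springs, shaken transversely at one end, can emit an accelerating front. The existing theory assumes a monochromatic tail and predicts $l=K_0t^{4/3}$. Here the long-time behavior of the nonlocal lattice equations is derived rigorously, starting from rest, with no ansatz and no continuum approximation. The exponent $4/3$ is confirmed, but the coefficient is $(4/3)^{1/3}K_0$. The tail is chirped: its local frequency and kinetic energy density are both proportional to $(1-x/l)^{-1/4}$. The front is proved to form above an explicit amplitude. At any amplitude, the same law holds if the driving frequency eventually stays inside the pass band by a fixed margin. The results cover general periodic excitation, and they apply to a long finite chain until the front approaches the far end.

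---

A string clamped at both ends lengthens when it deflects, so its tension depends on its whole shape [1]. Without pre-tension, and in suitable units, the deflection obeys

$$y_{tt}=\frac{y_{xx}}{2L}\int_0^L y_x^2\,dx. \tag{1}$$

Manevitch and Vakakis [2] obtained the lattice version as the low-energy limit of a planar chain of $L$ linear springs:

$$\ddot y_n=\frac{y_{n+1}-2y_n+y_{n-1}}{2L}\sum_{j=1}^{L}(y_j-y_{j-1})^2. \tag{2}$$

Like an uncompressed granular chain [3], this system is a *sonic vacuum*, with no sound speed at rest. Its normal modes, localized pulses, resonant energy exchanges and forced periodic motions have been studied [2,4–6]. Amplitude thresholds for transmission from a driven end are known in lattices with local interactions [7], including purely nonlinear ones [8]. For the pre-tensioned infinite string, the classical rigorous theory treats small unforced motions [9].

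Gendelman, Zolotarevskiy, Savin, Bergman and Vakakis [10] found numerically that the excitation $y_0=A\sin\omega t$ can launch an accelerating front. By inserting a monochromatic wave of amplitude $A$ into Eq. (1), they obtained the front position

$$l=K_0t^{4/3},\qquad K_0^3=\frac{81A^2\omega^2}{1024L}. \tag{3}$$

They also estimated the initiation threshold from an averaged one-particle model.

However, the tension in Eq. (2) is uniform in space and grows in time. In such a medium a wave keeps its wavenumber and changes its frequency [11,12], so the tail should not be monochromatic. Turning this observation into a proof is not routine. The motion starts from zero tension, its energy is unbounded, and the tension might oscillate in resonance with the drive. Below we deal with these difficulties by exact balance laws and a spectral sum rule.

We measure time in units of $1/\omega$ and set $y_n=\omega\sqrt{2L}\,u_n$, $r_n=u_{n-1}-u_n$ and $v_n=\dot u_n$. For a semi-infinite chain, Eq. (2) becomes

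$$\dot r_n=v_{n-1}-v_n,\qquad \dot v_n=c^2(r_n-r_{n+1}),\qquad c=\|r\|,\qquad n\ge1. \tag{4}$$

Norms and scalar products are those of $\ell^2(n\ge1)$. The boundary condition is $u_0=f(t)$, and $u_n(0)=v_n(0)=0$ for $n\ge1$. Harmonic excitation corresponds to $f=a\sin t$ with $a=A/(\omega\sqrt{2L})$. We allow any periodic $f\in C^2$ with $f(0)=0$ and $f\ne0$ on some interval $(0,t_0]$. With angular brackets denoting the period average, put

$$g(\theta)=\langle\dot f(t)\dot f(t+\theta)\rangle,\quad g_0=g(0),\quad c_*(t)=(g_0t)^{1/3},\quad l(t)=\tfrac34\,t\,c_*(t). \tag{5}$$

Assume that *at least one* of the following conditions holds:

$$\langle\dot f^2\rangle>3\big\langle|\ddot f/4|^{4/3}\big\rangle, \tag{6}$$

$$\liminf_{t\to\infty}4c^2>\langle\ddot f^2\rangle/\langle\dot f^2\rangle. \tag{7}$$

For harmonic excitation, (6) means $a>a_*\approx0.4055$. Condition (7) then says that the band edge $2c$ eventually exceeds the driving frequency by a fixed margin. We prove three statements.

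**(I)** *For every $0<\beta<1/12$, as $t\to\infty$,*

$$c=c_*\,[1+O(t^{-\beta})],\qquad \|v-c_*r\|=O(t^{-\beta})\,\|v\|. \tag{8}$$

**(II)** *The front is located at $l(t)$. For every $\varepsilon>0$ there is $\delta>0$ such that*

$$\sum_{n\ge(1+\varepsilon)l}(v_n^2+r_n^2)=O(e^{-\delta l}). \tag{9}$$

*For bounded continuous $\varphi$, and integers $m=m(t)\ge0$ with $m/c_*\to\theta$,*

$$\frac1l\sum_n\varphi\Big(\frac nl\Big)v_nv_{n+m}\;\to\;\int_0^1\frac{\varphi(\xi)}{(1-\xi)^{1/4}}\;g\Big(\frac{\theta}{(1-\xi)^{1/4}}\Big)\,d\xi. \tag{10}$$

**(III)** *Fix $f$ and $\varepsilon>0$. For large $L$, the strains and velocities of the finite chain with $u_L=0$ differ from those of (4) by $O(e^{-\delta L})$ in $\ell^2$, for some $\delta>0$, as long as $l(t)\le(1-\varepsilon)L$.*

For harmonic excitation, in the original units, the front law is therefore

$$l=Kt^{4/3},\qquad K^3=\frac{27A^2\omega^2}{256L}=\frac43K_0^3. \tag{11}$$

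Here $g(\theta)=\frac12a^2\cos\theta$. Equation (10) then gives the local wavenumber $k$, and the mean kinetic energy $E_k$ per particle, at $\xi=n/l$:

$$k\,\dot l=\frac{\omega}{(1-\xi)^{1/4}},\qquad E_k=\frac{A^2\omega^2}{4(1-\xi)^{1/4}}. \tag{12}$$

The local frequency $k\dot l$ equals $\omega$ only at the driven end. The factor missing from Eq. (3) is $\int_0^1(1-\xi)^{-1/4}d\xi=4/3$.

We begin the derivation with two balance laws. Throughout, $C$ denotes constants independent of time. The energy $E=\frac12\|v\|^2+\frac14c^4$ satisfies $\dot E=c^2r_1\dot f$. Hence $|\dot E|\le CE^{3/4}$, and the locally Lipschitz system has a unique global solution in $\ell^2$. Define

$$\bar c=(4E/3)^{1/4},\qquad Q=\bar c^{\,3},\qquad q=c^2/\bar c^{\,2}\le\sqrt3,\qquad w=cr_1,$$

with $q=0$ when $E=0$. Then

$$\dot Q=\sqrt q\,w\dot f,\qquad \|v\|^2=\tfrac12\bar c^{\,4}(3-q^2). \tag{13}$$

The second law concerns the pseudomomentum. Let $(r',v')$ be any solution of the first two equations (4) with the same function $c(t)$. Differentiation gives

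$$\dot p_n=j_n-j_{n+1},\quad p_n=\tfrac12(v_nr'_{n+1}+r_nv'_n),\quad j_n=\tfrac12(c^2r_nr'_n+v_{n-1}v'_n). \tag{14}$$

No derivative of $c$ appears. For $(r',v')=(r,v)$, the sum of the $p_n$ is $P=(v,\bar r)$, where $\bar r_n=(r_n+r_{n+1})/2$. Since $v_1=\dot f-\dot r_1$,

$$\frac d{dt}(2P+\dot fr_1)=w^2+\dot f^2+\ddot fr_1. \tag{15}$$

Write $(\nabla r)_n=r_{n+1}-r_n$, so that $\|\bar r\|^2=c^2-\frac12r_1^2-\frac14\|\nabla r\|^2$. Together with (13), this shows that $D=Q-P$ is a sum of squares:

$$D=\frac{\|v-\bar c\,\bar r\|^2}{2\bar c}+\frac{\bar c^{\,3}}4(q-1)^2+\frac{\bar c}8\big(2r_1^2+\|\nabla r\|^2\big). \tag{16}$$

Thus $D$ measures how far the motion is from a long wave running to the right.

For now, suppose that

$$\liminf_{t\to\infty}P/t>0. \tag{17}$$

We deduce this from (6) or (7) when we turn to the threshold. Put $I=\int_0^tw^2$. Since $r_1^2\le|w|$, Eq. (15) gives $I\le C(Q+t)$ for $t\ge1$. Equation (13) gives $Q\le C\sqrt{tI}$. Hence $I,Q\le Ct$. Moreover $P\le c\|v\|$, so there is $t_1\ge2$ such that

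$$C^{-1}t^{1/3}\le c,\ \bar c\le Ct^{1/3},\qquad \int_0^tw^2\le Ct,\qquad |\dot{\bar c}|\le C|w|\,t^{-2/3}\qquad(t\ge t_1). \tag{18}$$

This already fixes the exponent. It also implies $\int_{t_1}^ts^p|w|\,ds\le Ct^{p+1}$ for $p>-1$, which we use repeatedly.

To find the coefficient we must show that $D=o(t)$. Put $\chi=\dot f^2-g_0$. Equations (13) and (15) combine into

$$\frac d{dt}\Big(D-\frac{\dot fr_1}2\Big)+\frac{(w-\sqrt q\dot f)^2}2+\frac{g_0}4(q-1)^2=\frac{(q-1)\chi}2+\frac{g_0}4(q^2-1)-\frac{\ddot fr_1}2. \tag{19}$$

The terms containing $r_1$ contribute $O(t^{2/3})$ after integration, by (18).

The first term on the right describes a possible resonance of the tension with the drive. Persistent oscillations of the tension would amplify some lattice modes exponentially, which the energy bound forbids. Part A of the Supplemental Material makes this precise and proves

$$\int_0^tc^2\chi\,ds=O\big(t^{3/2}\sqrt{\ln t}\,\big). \tag{20}$$

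Integration by parts with (18) then gives $\int_{t_1}^t(q-1)\chi\,ds=O(t^{5/6}\sqrt{\ln t})=O(t^{1-2\beta})$.

It remains to treat $q^2-1$. Define

$$S(t)=D(t)+\int_{t_1}^t\Big[\tfrac12(w-\sqrt q\dot f)^2+\tfrac{g_0}4(q-1)^2\Big]ds.$$

Fix $T$, and let $M\ge1$ be the least number such that $S\le M^2t^{1-2\beta}$ on $[t_1,T]$. We will bound $M$ independently of $T$. Since

$$\dot Q-\dot f^2=\sqrt q\,\dot f\,(w-\sqrt q\dot f)+(q-1)\dot f^2,$$

the Cauchy–Schwarz inequality gives $|Q-g_0t|\le CMt^{1-\beta}$. By (16) and (18),

$$|c/c_*-1|\le CMt^{-\beta},\qquad \|v-\bar c\,\bar r\|+\bar c\,\big(|r_1|+\|\nabla r\|\big)\le CMt^{2/3-\beta}. \tag{21}$$

The virial $V=(u,v)$ satisfies

$$\dot V=\tfrac32\bar c^{\,4}(1-q^2)+cwf,\qquad V=(u,v-\bar c\,\bar r)+\tfrac12\bar c\,fu_1. \tag{22}$$

To bound $\|u\|$, consider $\hat u=\sum_nu_n\sin kn$ for $0<k<\pi$. With $\Omega=2\sin(k/2)$, it obeys $\ddot{\hat u}+\Omega^2c^2\hat u=c^2f\sin k$. Put $b(t)=c_*(t+1)$ and $U^2=\hat u^2+\dot{\hat u}^2/(\Omega b)^2$. Because $b$ increases and $\sin k\le\Omega$,

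$$\dot U\le\frac{\Omega|c^2-b^2|}{2b}\,U+Cb,\qquad\text{so}\qquad |\hat u|\le Ct^{4/3}\exp\big(C\Omega Mt^{4/3-\beta}\big).$$

Let $R\ge1$ and $\Omega_0=R/(Mt^{4/3-\beta})$. The modes with $\Omega\le\Omega_0$ contribute at most $C_Rt^{4/3+\beta}$ to $\|u\|^2$. For the other modes we use

$$\frac2\pi\int_0^\pi\Omega^2\hat u^2\,dk=u_1^2+\sum_{n\ge2}r_n^2\le Ct^{2/3}.$$

Thus $\|u\|\le CMR^{-1}t^{5/3-\beta}+C_Rt$, where $C$ is independent of $R$. By (21) and (22),

$$|V|\le\big(CM^2/R+C_RM\big)\,t^{7/3-2\beta}. \tag{23}$$

Now divide the first equation (22) by $\bar c^{\,4}$ and integrate by parts, using (18) and (23). This bounds $\int_{t_1}^t(q^2-1)$, and (19) yields

$$S(t)\le\big(CM^2/R+C_RM\big)\,t^{1-2\beta}\qquad(t_1\le t\le T).$$

Choosing $R\ge2C$ gives $M\le\max(1,2C_R)$ for every $T$. Therefore (21) holds for all $t\ge t_1$ with a fixed $M$. This proves (I), and it also gives $\int_0^t(w-\dot f)^2=o(t)$.

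Next we locate the front. For $\kappa>0$, put

$$\mathcal N^2=\sum_ne^{2\kappa n}\big(v_n^2+b^2e^{-\kappa}r_n^2\big).$$

This sum is finite because, for given $c(t)$, system (4) is linear with a bounded generator in the weighted space. Summation by parts and $c/b\to1$ give $\dot{\mathcal N}\le[2\sinh(\kappa/2)+o(1)]\,b\,\mathcal N+Cb$. Hence

$$\mathcal N\le\exp\big\{[2\sinh(\kappa/2)+o(1)]\,l(t)\big\}. \tag{24}$$

Taking $\kappa$ so small that $2\sinh(\kappa/2)<(1+\varepsilon)\kappa$ proves (9). Statement (III) is deduced from (24) in Part C of the Supplemental Material.

To describe the tail, we apply (14) to the filtered solution

$$r'_n=\sum_{m\ge0}\alpha_mr_{n+m},\qquad v'_n=\sum_{m\ge0}\alpha_mv_{n+m},\qquad \alpha_m\ge0,\quad\sum_m\alpha_m=1.$$

By (21), both $j_n$ and $c_*p_n$ differ from $v_nv'_n$ by $o(t^{4/3})$ in $\ell^1$, uniformly in the weights. Let $\varphi$ be smooth and bounded, with bounded derivatives. Multiply (14) by $\varphi\big(1+[n-l(t)]/l(T)\big)$, sum over $n$, and integrate over $[\delta T,T]$. The bulk terms cancel up to $o(T)$, since $\dot l=c_*$. The term at $t=\delta T$ is $O(\delta T)$. At time $T$ we obtain

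$$\frac1l\sum_n\varphi\Big(\frac nl\Big)v_nv'_n=\frac4{3T}\int_{\delta T}^T\varphi\big(1-(t/T)^{4/3}\big)\,j_1\,dt+O(\delta)+o(1). \tag{25}$$

Without filtering, $2j_1=w^2+\dot f^2-\dot f\dot r_1$. The last term is negligible after integration by parts, so $j_1$ may be replaced by $g_0$. Letting $\delta\to0$ and substituting $\xi=1-(t/T)^{4/3}$ proves (10) for $m=0$. Part B of the Supplemental Material evaluates $j_1$ for geometric weights and obtains (10) for all $\theta$. Bounded continuous $\varphi$ follow by approximation, using (9).

We now turn to the initiation of the front, that is, to assumption (17). We have $w^2=c^2r_1^2\ge r_1^4$. Minimizing the right side of (15) over $r_1$ in each of these two forms gives

$$\frac d{dt}(2P+\dot fr_1)\ge\dot f^2-3|\ddot f/4|^{4/3},\qquad \frac d{dt}(2P+\dot fr_1)\ge\dot f^2-\frac{\ddot f^2}{4c^2}. \tag{26}$$

Under (6) or (7), respectively, $2P+\dot fr_1$ grows at least linearly. The bound $Q\le Ct$ was obtained without (17), and it gives $r_1=O(t^{1/3})$. Hence (17) holds. For $f=a\sin t$, condition (6) becomes

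$$a>a_*=\frac1{16}\left[\frac{6\,\Gamma(7/6)}{\sqrt\pi\,\Gamma(5/3)}\right]^{3/2}\approx0.4055. \tag{27}$$

This is a sufficient condition only. It lies above both the heuristic estimate $0.3574$ and the fitted values $0.274$ and $0.287$ of Ref. [10]. Fronts that form below $a_*$ and keep accelerating, with $c\to\infty$, satisfy (7) and so obey the same law.

Condition (6) forces unbounded energy from *any* initial state of finite energy, and in that sense it is nearly optimal. To see this, take a periodic drive with $\ddot f=-\gamma f^3$. Then $\langle\dot f^2\rangle=\gamma\langle f^4\rangle$, and (6) reads $\gamma<256/27$. On the other hand, $u_n=(-s)^nf$ with $0<s<1$ is an exact localized solution when

$$\gamma=\frac{(1+s)^3}{s(1-s)}.$$

Such an $s$ exists for every $\gamma\ge6\sqrt3$. At fixed period the amplitude is proportional to $\gamma^{-1/2}$, so these two bounds differ by less than $5\%$ in amplitude.

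In summary, the accelerating front of the nonlocal sonic vacuum follows rigorously from the lattice equations. Its coefficient is about $10\%$ larger than previously predicted, because waves emitted earlier are shifted to higher frequency and energy by the rising tension. The front law depends on the drive only through its mean square velocity. All statements concern the reduced model (2); we have not estimated the error of that reduction for the planar chain simulated in Ref. [10]. The exact threshold for a chain starting from rest remains open, as does the question of whether very weak driving can launch a front after a long delay.

---

[1] G. Kirchhoff, *Vorlesungen über mathematische Physik: Mechanik* (Teubner, Leipzig, 1876).

[2] L. I. Manevitch and A. F. Vakakis, SIAM J. Appl. Math. **74**, 1742 (2014).

[3] V. F. Nesterenko, *Dynamics of Heterogeneous Materials* (Springer, New York, 2001).

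[4] Z. Zhang, I. Koroleva, L. I. Manevitch, L. A. Bergman, and A. F. Vakakis, Phys. Rev. E **94**, 032214 (2016).

[5] Z. Zhang, L. I. Manevitch, V. Smirnov, L. Bergman, and A. F. Vakakis, J. Mech. Phys. Solids **110**, 1 (2018).

[6] M. Agaoglou, M. Fečkan, M. Pospíšil, V. M. Rothos, and A. F. Vakakis, arXiv:2401.14227.

[7] F. Geniet and J. Leon, Phys. Rev. Lett. **89**, 134102 (2002).

[8] D. Ahmad, T.-Y. Kim, A. Schiffer, J. Yang, and H. Susanto, Phys. Rev. E **113**, 064205 (2026).

[9] J. M. Greenberg and S. C. Hu, Quart. Appl. Math. **38**, 289 (1980).

[10] O. V. Gendelman, V. Zolotarevskiy, A. V. Savin, L. A. Bergman, and A. F. Vakakis, arXiv:1506.07266; Phys. Rev. E **93**, 032216 (2016).

[11] G. B. Whitham, *Linear and Nonlinear Waves* (Wiley, New York, 1974).

[12] J. Santini and E. Riva, New J. Phys. **25**, 013031 (2023).

[13] P. Deift and R. Killip, Commun. Math. Phys. **203**, 341 (1999).

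[14] R. V. Bessonov and S. A. Denisov, *A spectral Szegő theorem on the real line*, arXiv:1711.05671.

[15] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, New York, 1970).

---

## Supplemental Material

**A. Proof of Eq. (20).** We regard the mode equation as a spectral problem in the time variable. The idea of controlling a coefficient by a logarithmic integral of the Jost function comes from the sum rules of spectral theory [13,14]. Here only a bounded interval of the spectral parameter corresponds to lattice modes, so we derive the version we need.

We use two classical facts [15] about functions on $\operatorname{Re}\lambda>0$ that are continuous up to the imaginary axis. For $\lambda>0$, write

$$\mathcal P_\lambda h=\frac\lambda\pi\int_{-\infty}^\infty\frac{h(i\Omega)}{\lambda^2+\Omega^2}\,d\Omega.$$

First, a nonnegative harmonic function satisfies $h(\lambda)=h_\infty\lambda+\mathcal P_\lambda h$ with a constant $h_\infty\ge0$. Second, if $B$ is analytic and $|B|^2$ has a harmonic majorant $H$, then $\mathcal P_\lambda|B|^2\le H(\lambda)$ and $\ln|B(\lambda)|\le\mathcal P_\lambda\ln|B|$.

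Fix a large $T$ and put $\sigma=1+\max_{[0,T]}c\le CT^{1/3}$. For complex $\lambda$, consider

$$\dot\psi=-\lambda\phi,\qquad\dot\phi=-\lambda c^2\psi.$$

Let $(\psi,\phi)$ be the solution equal to $(1,\sigma)$ at $t=T$. Let $(\psi_0,\phi_0)$ be the solution equal to $(1,-1)$ at $t=0$. Both are entire in $\lambda$. Every solution satisfies

$$\frac d{dt}\operatorname{Re}(\psi\bar\phi)=-\operatorname{Re}\lambda\,\big(|\phi|^2+c^2|\psi|^2\big).$$

For $\operatorname{Re}\lambda\ge0$ it follows that $\operatorname{Re}(\psi\bar\phi)\ge1$ and $\operatorname{Re}(\psi_0\bar\phi_0)\le-1$ on $[0,T]$. The constant Wronskian

$$J=\psi_0\phi-\phi_0\psi=\psi(0)+\phi(0)$$

therefore has $|J|\ge2$. Thus $h=\ln|J|$ is positive and harmonic.

For real $\lambda>0$, the functions $\psi,\phi,\psi_0,-\phi_0$ are positive. The ratio $\mu_\lambda=\phi/\psi$ satisfies

$$\dot\mu_\lambda=\lambda(\mu_\lambda^2-c^2),\qquad 0<\mu_\lambda\le\sigma=\mu_\lambda(T),\qquad h(\lambda)=\lambda\int_0^T\mu_\lambda\,dt+\ln[1+\mu_\lambda(0)]. \tag{A1}$$

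We first show that

$$\int_{-1}^1h(i\Omega)\,d\Omega\le C\ln T. \tag{A2}$$

Let $Z,Y$ solve $\dot Z=\lambda Y+\dot f$ and $\dot Y=\lambda c^2Z$ with zero initial data. For $\lambda=i\Omega$ and $\Omega=2\sin(k/2)$, system (4) gives

$$Z\cos\frac k2=\sum_nr_n\cos k\big(n-\tfrac12\big),\qquad Y\cos\frac k2=i\sum_nv_n\sin kn.$$

Put $X=\sigma Z(T)+Y(T)$. Parseval's identity and (18) give

$$\int_{-1}^1|X(i\Omega)|^2d\Omega\le CT^{4/3}. \tag{A3}$$

Since $\frac d{dt}(\phi Z+\psi Y)=\phi\dot f$, we also have $X=\int_0^T\phi\dot f\,dt$. We need an upper and a lower bound for $B=X/J$.

For the upper bound, put $G=-\phi_0\phi/J$. Then

$$|J|^2\operatorname{Re}G=-|\phi|^2\operatorname{Re}(\psi_0\bar\phi_0)+|\phi_0|^2\operatorname{Re}(\psi\bar\phi)\ge|\phi|^2.$$

By the Cauchy–Schwarz inequality, $|B|^2$ has the harmonic majorant $H=CT\int_0^T\operatorname{Re}G\,dt$. For real $\lambda>0$ we have $G\le\mu_\lambda\le\sigma$, so $H(\lambda)\le C\sigma T^2$.

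For the lower bound, we may assume by symmetry that $f>0$ on $(0,t_0]$. Then $c>0$ there, since $\sum_nr_n=f$. For $\lambda>0$, the function $\zeta=Z-f$ satisfies $\dot\zeta=\lambda Y$ and $\dot Y=\lambda c^2(\zeta+f)$. Hence $\zeta\ge0$ and $Y(t)\ge\lambda\int_0^tc^2f$ on $[0,t_0]$. We can therefore fix $\lambda_0>0$, independent of $T$, such that

$$Y(t_0)\ge1,\qquad Z(t_0)\ge1+2\max|f|.$$

Since $\phi$ is positive and decreasing, the second mean value theorem gives $\big|\int_{t_0}^T\phi\dot f\big|\le2\phi(t_0)\max|f|$. At $\lambda=\lambda_0$,

$$X=(\phi Z+\psi Y)(t_0)+\int_{t_0}^T\phi\dot f\,dt\ \ge\ \phi(t_0)+\psi(t_0)\ \ge\ J/C.$$

The last step is Gronwall's inequality on the fixed interval $[0,t_0]$.

Thus $\mathcal P_{\lambda_0}\ln|B|\ge-C$. Jensen's inequality gives $\mathcal P_{\lambda_0}\ln^+|B|\le\frac12\ln[1+H(\lambda_0)]\le C\ln T$. Consequently $\int_{-1}^1\ln^+(1/|B|)\,d\Omega\le C\ln T$. Since $h\le\ln^+|X|+\ln^+(1/|B|)$, estimate (A2) follows from (A3) and another application of Jensen's inequality.

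Now choose

$$\lambda=T^{-1/2},\qquad\Lambda=T^{-1/6},\qquad\eta=\lambda/\Lambda,\qquad\mu=\mu_\lambda,\qquad\nu=\mu_\Lambda.$$

The Poisson representation of $h$ gives

$$\frac{h(\lambda)}\lambda-\frac{h(\Lambda)}\Lambda=\frac1\pi\int\frac{(\Lambda^2-\lambda^2)\,h(i\Omega)\,d\Omega}{(\lambda^2+\Omega^2)(\Lambda^2+\Omega^2)}\le\frac{C\ln T}{\lambda^2}+\Lambda h(\Lambda).$$

The two terms on the right come from $|\Omega|\le1$ and $|\Omega|>1$. By (A1), $\Lambda h(\Lambda)\le CT$, and therefore

$$\int_0^T(\mu-\nu)\,dt\le CT\ln T. \tag{A4}$$

The function $W=\mu-\eta\nu$ satisfies $\dot W=\lambda(\mu^2-\nu^2)$ and $W(T)=(1-\eta)\sigma$. At any zero of $W$ we would have $\dot W<0$, so $W$ cannot have a last zero before $T$. Hence $0<W\le\sigma$. Direct expansion verifies the identity

$$\mu-\nu=\frac{1+\eta}2\,\frac{(\mu-\nu)^2}W+\frac{1-\eta}{2\lambda}\,\frac{\dot W}W.$$

The integral of the last term is at least $\ln(1-\eta)/(2\lambda)\ge-C/\Lambda$. So (A4) implies

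$$\int_0^T(\mu-\nu)^2dt\le C\sigma T\ln T. \tag{A5}$$

Finally, (A1) splits the tension into slow, intermediate and fast parts:

$$c^2=\mu^2+(\nu^2-\mu^2)-\dot\nu/\Lambda.$$

The function $\chi$ has a bounded primitive and a bounded derivative, and $|\dot\mu|\le\lambda\sigma^2$. Multiply by $\chi$, integrate the first and third terms by parts, and use (A5) for the second:

$$\Big|\int_0^Tc^2\chi\,dt\Big|\le C\big(\sigma^2+\lambda\sigma^3T+\sigma^{3/2}T\sqrt{\ln T}+\sigma T/\Lambda\big)\le CT^{3/2}\sqrt{\ln T}.$$

This is Eq. (20).

**B. Proof of Eq. (10) for all $\theta$.** Fix $z>0$ and $\delta>0$. In (25), take $\alpha_m=\kappa(1-\kappa)^m$ with $\kappa=z/c_*(T)$. For these weights, system (4) gives the closed equations

$$\dot r'_1=\kappa(\dot f-v'_1),\qquad \dot v'_1=\frac{\kappa c^2}{1-\kappa}(r_1-r'_1).$$

We work on $[\delta T/2,2T]$, where $\gamma(t)=\kappa c_*(t)=z(t/T)^{1/3}$ is bounded above and away from zero. Define

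$$F(t)=\int_0^\infty\gamma(t)\,e^{-\gamma(t)s}\dot f(t-s)\,ds,\qquad e_+=v'_1+c_*r'_1-2F,\qquad e_-=v'_1-c_*r'_1.$$

Since $\dot F=\gamma(\dot f-F)+O(1/T)$, statement (I) and $\int_0^{2T}(w-\dot f)^2=o(T)$ yield

$$\dot e_\pm=\mp\gamma e_\pm+o(1)|e|+\rho_\pm,\qquad\int|\rho|^2dt=o(T),$$

where $|e|^2=e_+^2+e_-^2$. For large $T$, therefore,

$$\frac d{dt}(e_-^2-e_+^2)\ge\gamma|e|^2-C|\rho|^2. \tag{B1}$$

Since $\sum_m\alpha_m^2\le\kappa$, we have $|e|^2\le C(1+\kappa E)\le CT$. Integrating (B1) over $[\delta T/2,2T]$ gives $\int|e|^2=O(T)$. Hence each of the intervals $[\delta T/2,\delta T]$ and $[T,2T]$ contains a time at which $|e|=O(1)$. Integrating (B1) between these two times gives $\int_{\delta T}^T|e|^2=o(T)$.

Thus $v'_1$ and $cr'_1$ both approach $F$ in mean square, and $\int_{\delta T}^T|j_1-\dot fF|\,dt=o(T)$. At fixed $\gamma$ the product $\dot fF$ is periodic, with mean $\int_0^\infty\gamma e^{-\gamma s}g(s)\,ds$. As $\gamma$ depends only on $t/T$, we may replace $j_1$ by this mean in (25). Denote the left side of (10) at time $T$ by $\Phi_m$, and the right side by $\Phi(\theta)$. Letting $T\to\infty$ and then $\delta\to0$, we obtain

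$$\sum_m\alpha_m\Phi_m\to\int_0^\infty ze^{-z\theta}\Phi(\theta)\,d\theta\qquad\text{for every }z>0. \tag{B2}$$

It remains to invert this Laplace transform. We have $\|v-v'\|^2\le2\|v\|^2-2(v,v')$. Taking $\varphi=1$ in (B2) and in the case $m=0$ shows that $\limsup_{T\to\infty}\|v-v'\|^2/l$ tends to zero as $z\to\infty$. Also $v'_n-v'_{n+1}=\kappa(v_n-v'_{n+1})$, so for general $\varphi$,

$$|\Phi_m-\Phi_{m'}|\le C\,\frac{\|v-v'\|}{\sqrt l}+Cz\,\frac{|m-m'|}{c_*(T)}.$$

The functions $\theta\mapsto\Phi_{\lfloor\theta c_*(T)\rfloor}$ are therefore uniformly bounded and asymptotically equicontinuous. Every sequence $T\to\infty$ has a subsequence along which they converge locally uniformly. By (B2) and uniqueness of the Laplace transform, the limit is $\Phi$. This proves (10).

**C. Proof of (III).** Truncate the semi-infinite solution to $r_1,\dots,r_L$ and $v_1,\dots,v_{L-1}$. The truncation satisfies the finite-chain equations up to residuals caused by $v_L$ and $\sum_{n>L}r_n^2$. Apply (24) with $2(1-\varepsilon)\sinh(\kappa/2)<\kappa$. For some $\delta>0$, the residuals are then $O(e^{-3\delta L})$ as long as $l(t)\le(1-\varepsilon)L$.

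Let $(\tilde r,\tilde v)$ be the difference between the finite-chain solution and this truncation, and let $c_L$ be the sound speed of the finite chain. Up to the residuals,

$$\dot{\tilde r}_n=\tilde v_{n-1}-\tilde v_n,\qquad \dot{\tilde v}_n=c_L^2(\tilde r_n-\tilde r_{n+1})+(c_L^2-c^2)(r_n-r_{n+1}),$$

with $\tilde v_0=\tilde v_L=0$ and $|c_L^2-c^2|\le(2c+\|\tilde r\|)\|\tilde r\|$. Put $d^2=\|\tilde v\|^2+b^2\|\tilde r\|^2$. While $\|\tilde r\|\le1$, summation by parts gives

$$\dot d\le\left[\frac{\dot b}b+\frac{|c_L^2-b^2|}b+\frac{(2c+1)\|\nabla r\|}b\right]d+Cb\,e^{-3\delta L}.$$

By (21), the bracket is bounded by a locally bounded function that is independent of $L$ and is $o(t^{1/3})$. Its integral over the time interval in question is therefore $o(L)$. Since $d(0)=0$, Gronwall's inequality gives $d\le e^{-3\delta L+o(L)}$. For large $L$ this keeps $\|\tilde r\|<1$ throughout the interval, and (III) follows.
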